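\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Xn}{X^{(n)}}

\begin{document}

\title{\Large\bfseries A Bernstein-von Mises theorem for frequency estimation without smoothness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic signal with unknown frequency and unknown shape is observed in Gaussian white noise on $[0,n]$.
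The shape receives a trigonometric series prior with a random number of terms and i.i.d.\ coefficients.
For every square integrable shape with smallest period 1, continuous or not, we prove that the marginal posterior for the frequency is asymptotically normal and that credible intervals have asymptotically exact coverage, uniformly on compact sets of true parameters.
If the shape has a square integrable derivative, so that the information is finite, the limit is the efficient one at rate $n^{-3/2}$.
For all other shapes the posterior contracts faster, at a scale selected by the data.
Serra (2026) obtained the efficient limit for Sobolev smoothness above $3/2$, with a prior that is invariant under time shifts and is kept away from shapes with a shorter period.
Our theorem has none of these three restrictions.
We also weaken the condition in Serra's theorem for general shift-invariant priors, and show that the unconditioned posterior can be inconsistent if the number of terms is deterministic.
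\end{abstract}

\textbf{Keywords:} Bernstein-von Mises theorem, credible intervals, frequency estimation, Gaussian white noise model, random series prior, semi-parametric Bayes.

\medskip

\textbf{Subject Classifications:} Primary 62G20; secondary 62F15.

\section{Introduction}\label{sec:intro}

The period of a variable star and the vibration frequency of a target probed by a laser have to be read from a noisy record of a waveform that is not known beforehand~\cite{Hall,Lavielle}.
Periodic waveforms are often far from smooth: pulse trains, square waves and sawtooth waves all have jumps.
The standard idealisation of the problem is to observe $\Xn=(Y_t:t\in[0,n])$, where
\begin{equation}\label{eq:model}
dY_t=f(\tau t)\,dt+dW_t .
\end{equation}
Here $W$ is a standard Brownian motion, $\tau>0$ is the \emph{frequency} and the 1-periodic function $f$ is the \emph{shape}.
The true values are $\tau_0$ and $f_0$.

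For a known smooth shape the frequency is estimable at rate $n^{-3/2}$~\cite{IH}.
Golubev~\cite{Golubev} constructed efficient estimators for an unknown shape, Gassiat and L\'evy-Leduc~\cite{Gassiat} treated discrete observations, and Castillo~\cite{Castillo07} obtained second-order efficiency for shapes with two derivatives.
Every method has to cope with the fact that $(\tau,f)$ and $(\tau/q,f(q\,\cdot))$ describe the same signal for all integers $q\ge2$.

Semi-parametric Bernstein-von Mises theorems for regular parameters are well developed~\cite{BK,Castillo12,RR,CR}; see~\cite{Magra,Rosa} for recent work.
The only such theorem for~\eqref{eq:model} that we know of is due to Serra~\cite{Serra}.
Put
\[
\cI_\infty=\frac{\|f_0'\|^2}{12},\qquad
\Delta_{n,\infty}=n^{-3/2}\int_0^n\Big(t-\frac n2\Big)f_0'(\tau_0t)\,dW_t,
\]
with $\|\cdot\|$ the norm of $L^2[0,1]$.
Theorem~3 of~\cite{Serra} states that the posterior satisfies
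\begin{equation}\label{eq:BvM}
\Big\|\Pi\big(n^{3/2}(\tau-\tau_0)\in\cdot\mid\Xn\big)-N\Big(\frac{\Delta_{n,\infty}}{\cI_\infty},\frac1{\cI_\infty}\Big)\Big\|_{TV}\to0
\end{equation}
in probability, under conditions of three types.
The shape must have Sobolev smoothness $\alpha>3/2$.
The prior on the shape must be \emph{stationary}, that is, invariant under time shifts.
It must also give exponentially small mass to shapes close to having a shorter period, which is arranged by conditioning on a set that depends on $n$.
That paper leaves open the range $1\le\alpha\le3/2$, non-stationary priors, consistency under unconditioned Gaussian priors, and uniformity in the truth.

We address these four questions and go beyond the range in which~\eqref{eq:BvM} makes sense.
The main result, Theorem~\ref{thm:main}, concerns ordinary random series priors.
The number of terms may be Poisson or geometric, and the coefficients may be i.i.d.\ normal, Laplace or Cauchy.
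Nothing is conditioned, and nothing depends on $n$.

First, \eqref{eq:BvM} holds for every shape with smallest period 1 and $\|f_0'\|<\infty$.
This is the whole range in which $\cI_\infty$ is finite.

Second, no smoothness at all is needed for asymptotic normality or for coverage.
If $\hat\tau_n$ is the posterior median and $\hat\sigma_n$ the normalised posterior interquartile range, then, for every square integrable shape with smallest period 1,
\[
\big\|\Pi(\tau\in\cdot\mid\Xn)-N(\hat\tau_n,\hat\sigma_n^2)\big\|_{TV}\to0,
\qquad
\frac{\hat\tau_n-\tau_0}{\hat\sigma_n}\rightsquigarrow N(0,1),
\]
uniformly on compact sets of true parameters.
For a square wave, $\hat\sigma_n$ is of order $n^{-7/4}(\log n)^{1/4}$.

Third, we return to the priors of~\cite{Serra}.
For arbitrary stationary priors, its condition $n^{1/2}\bar k_n\epsilon_n^2\to0$ on the dimension $\bar k_n$ and the contraction rate $\epsilon_n$ can be weakened to $\bar k_n\epsilon_n\to0$.
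For its conditioned Gaussian priors, \eqref{eq:BvM} holds for all $\alpha\ge1$.
If the conditioning is dropped and the dimension is deterministic, consistency can fail.

The threshold $3/2$ arises in~\cite{Serra}, as in the translation model of~\cite{Castillo12}, from expanding the likelihood uniformly in the shape.
We integrate the shape out first, in the spirit of~\cite{BK}.
Given the number $K$ of harmonics, this leaves a sum of $K$ periodogram ordinates.
Such criteria, and their splitting into a deterministic part and parts linear and quadratic in the noise, are familiar from~\cite{Golubev,DGT,Castillo07}.
The integration also produces Schwarz's factor $n^{-K}$~\cite{Schwarz}, which we use twice.
It removes the frequencies $\tau_0/q$, because they need $q$ times as many harmonics; an explicit penalty has the same purpose in~\cite{Vogt}.
It also forces $K^3\log n\lesssim n\cI_K$, where $\cI_K$ is the information in the first $K$ harmonics of $f_0$.
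This makes the quadratic noise term negligible, however rough $f_0$ is.

The posterior is then a mixture over $K$ of normal laws with variances proportional to $1/\cI_K$.
Mixtures over the dimension are a known obstacle to Bernstein-von Mises theorems~\cite{RR,CR}.
We show by an anti-concentration argument that dimensions with appreciably different $\cI_K$ are almost never in close competition, so the mixture collapses.
The winning dimension is asymptotically independent of the score for the frequency, and this gives exact coverage.
From~\cite{Serra} we take the centring of time and the idea of localising the frequency by comparing a signal with its own shifts.

Sections~\ref{sec:prelim} and~\ref{sec:problem} set up the notation and the model.
Section~\ref{sec:contraction} treats contraction, Section~\ref{sec:examples} lists priors, Section~\ref{sec:BvM} contains the limit theorems, and Section~\ref{sec:discussion} says what remains open.
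All proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

A \emph{shape} is a real 1-periodic function $g$ with $\|g\|^2=\int_0^1g^2<\infty$.
Its Fourier coefficients are $\hat g(k)=\int_0^1g(u)e^{-2\pi\ii ku}du$, its mean is $\bar g=\hat g(0)$, and $\langle g,h\rangle=\int_0^1gh$.
The Sobolev space $\cW_\alpha$ consists of the shapes with $\sum|k|^{2\alpha}|\hat g(k)|^2<\infty$.
For functions on $[0,n]$ we put $\|\theta\|_n^2=n^{-1}\int_0^n\theta^2$.

Let $\varphi_0=1$, $\varphi_j=\sqrt2\cos(2\pi j\,\cdot)$ and $\varphi_{-j}=\sqrt2\sin(2\pi j\,\cdot)$ for $j\ge1$.
The span $\cH_K$ of $\{\varphi_j:|j|\le K\}$ is a Euclidean space of dimension $2K+1$, with Lebesgue measure $dg$.
The projection of $g$ on $\cH_K$ is $g_{[K]}$.
The shift $S_ug=g(\cdot+u)$ is an isometry of each $\cH_K$.
The average $A_vg=\int_{-1/2}^{1/2}S_{uv}g\,du$ multiplies $\hat g(k)$ by $\sinc(kv)$, where $\sinc x=\sin(\pi x)/(\pi x)$.
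We use that
\begin{equation}\label{eq:sinc}
1-\sinc x\asymp1-\sinc^2x\asymp\min(1,x^2),\qquad \sinc x=1-\pi^2x^2/6+O(x^4),
\end{equation}
and that $E\exp(\chi_d^2/4)=2^{d/2}$.

The following fact is a consequence of dominated convergence.
\begin{enumerate}
\item[(N)] Let $r_n\to\infty$, $\delta_n\to0$ and $D>0$.
Consider a density that is proportional to $\exp\{sU-s^2/2+\varrho(s)\}$ on an interval containing $[-r_n,r_n]$ and vanishes elsewhere, with $|U|\le D$ and $|\varrho(s)|\le\delta_n(1+s^2)$.
Its total variation distance to $N(U,1)$ tends to zero, uniformly over all such densities.
\end{enumerate}

\section{Statement of the problem}\label{sec:problem}

\subsection{Frequency and shape}

Let $\cF$ be the set of non-constant shapes with smallest period 1.
Every non-constant, locally square integrable periodic signal equals $f(\tau\,\cdot)$ for exactly one $(\tau,f)\in(0,\infty)\times\cF$~\cite[Lemma~1]{Serra}.
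Assuming $f_0\in\cF$ therefore only serves to define $\tau_0$.
We write $\theta=f(\tau\,\cdot)$ and $\theta_0=f_0(\tau_0\,\cdot)$.

Fix a compact set $\cC\subset(0,\infty)\times\cF$ containing $(\tau_0,f_0)$, where $\cF$ has the $L^2$ topology.
A single point is allowed.
Another example is given by a compact interval of frequencies and the shapes with $|\bar f|\le M$, total variation at most $M$ and $|\hat f(1)|\ge1/M$.
Positive constants $c,C$ may depend on $\cC$ and the prior, and may change from line to line.
Unless the truth is said to be fixed, all limits and order symbols are uniform over $\cC$.
``With high probability'' means with probability tending to one.

By continuity and compactness, the following hold uniformly on $\cC$.
\begin{enumerate}[label=(C\arabic*)]
\item The numbers $\tau_0$, $1/\tau_0$ and $\|f_0\|$ are bounded, and the positive and negative parts of $f_0-\bar f_0$ have norm at least $c$.
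\item $\|f_0-f_{0,[K]}\|\to0$ as $K\to\infty$, and $\|S_uf_0-f_0\|\to0$ as $u\to0$.
\item If $\|S_uf_0-f_0\|\to0$, then $\operatorname{dist}(u,\mathbb Z)\to0$.
\end{enumerate}

We measure time from the middle of the window.
Put $g=S_{n\tau/2}f$, $g_0=S_{n\tau_0/2}f_0$ and $\bar W_t=W_{t+n/2}$, and let integrals in $t$ without limits run over $[-n/2,n/2]$.
The log-likelihood with respect to Wiener measure is
\begin{equation}\label{eq:loglik}
\ell_n(\tau,g)=\int g(\tau t)g_0(\tau_0t)\,dt-\frac12\int g(\tau t)^2dt+\int g(\tau t)\,d\bar W_t .
\end{equation}
Stochastic integrals of smooth functions are defined by integration by parts, so they depend smoothly on parameters.
Frequencies near $\tau_0/q$ are written as
\[
\tau_{q,v}=(\tau_0+v/n)/q,\qquad q\in\mathbb N .
\]

\subsection{Information about the frequency}

The information and the score carried by the first $K$ harmonics are
\[
\cI_K=\frac{\|f_{0,[K]}'\|^2}{12},\qquad
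\Delta_{n,K}=n^{-3/2}\int_0^n\Big(t-\frac n2\Big)f_{0,[K]}'(\tau_0t)\,dW_t .
\]
The sequence $\cI_K$ increases to $\cI_\infty\in(0,\infty]$, and $\cI_\infty<\infty$ exactly when $f_0\in\cW_1$.

The harmonics are not exactly orthogonal on the window.
The first lemma identifies the defect as a bounded boundary term.
Let $B(a,b)=\int_0^1(u-\frac12)a(u)b(u)\,du$ and
\[
E_{\tau,\omega}(g,h)=\omega^{-1}\big\{B(S_{n\tau/2}g,S_{n\omega/2}h)-B(S_{-n\tau/2}g,S_{-n\omega/2}h)\big\},
\]
so that $|E_{\tau,\omega}(g,h)|\le\|g\|\|h\|/\omega$.

\begin{lemma}[Boundary term]\label{lem:diag}
Let $g\in\cH_K$, let $h$ be a shape, and let $\tau,\omega>0$ satisfy $K|\tau-\omega|\le\omega/2$.
Then
\[
\Big|\int g(\tau t)h(\omega t)\,dt-n\langle g,A_{n(\tau-\omega)}h\rangle-E_{\tau,\omega}(g,h)\Big|\le\frac{3K|\tau-\omega|}{\omega^2}\|g\|\|h\|.
\]
\end{lemma}

Taking $\tau=\omega$ and letting $K\to\infty$ recovers the bound of~\cite[Proposition~1]{Serra},
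\begin{equation}\label{eq:norm}
\big|\|g(\tau\,\cdot)\|_n^2-\|g\|^2\big|\le\|g\|^2/(n\tau),\qquad\text{for every shape }g.
\end{equation}

For $m\ge0$ put $\xi^{(m)}(\lambda)=n^{-1/2}\int(t/n)^me^{-2\pi\ii\lambda t}d\bar W_t$.
Let $\xi_K^{(m)}(\tau)$ be the element of $\cH_K$ with Fourier coefficients $\xi^{(m)}(k\tau)$, $|k|\le K$.
Thus
\[
\langle\xi_K^{(m)}(\tau),g\rangle=n^{-1/2}\int(t/n)^mg(\tau t)\,d\bar W_t,\qquad g\in\cH_K .
\]
Write $\xi=\xi_n^{(0)}(\tau_0)$ and $\zeta=\xi_n^{(1)}(\tau_0)$.
For $K\le n$ we have $\Delta_{n,K}=\langle g_{0,[K]}',\zeta\rangle$.

\begin{lemma}[Noise]\label{lem:noise}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item There are random variables $1\le\Gamma_n=O_P(1)$ such that $\|\xi_K^{(m)}(\tau_{q,v})\|^2\le\Gamma_nK$ whenever $m\le2$, $1\le q\le K\le n\tau_0/2$ and $|v|\le1$.
\item The law of $(\xi,\sqrt{12}\,\zeta)$ is within $O(n^{-1/2})$, in total variation, of the standard normal law on $\cH_n\times\cH_n$.
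\end{enumerate}
\end{lemma}

We call the law in (ii) the \emph{reference law}.
The limiting probability of any event determined by $(\xi,\zeta)$ may be computed under it.

\section{Contraction of the posterior}\label{sec:contraction}

Under the prior $\Pi$, the frequency is independent of the shape $f=\sum_{|j|\le K}Z_j\varphi_j$, where $K\ge1$.
We use the following conditions, with constants $b,b'>0$.
\begin{enumerate}[label=(P\arabic*)]
\item The frequency has a continuous positive density $\pi_\tau$ on $(0,\infty)$, and $\tau(1+\tau)^b\pi_\tau(\tau)$ is bounded.
\item The probabilities $p_k=\Pi(K=k)$ are positive, $\sum_ke^{bk}p_k<\infty$, and $p_k\le e^{b'k}p_l$ for all $l\le k$.
\item Given $K$, the $Z_j$ are i.i.d.\ with a positive, locally Lipschitz density $\rho$, and $\int|z|^b\rho(z)\,dz<\infty$.
\end{enumerate}
We write $\rho_K(f)=\prod_{|j|\le K}\rho(\langle f,\varphi_j\rangle)$.
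The posterior is proportional to $e^{\ell_n}d\Pi$.

\subsection{Contraction of the non-parametric posterior}

Consistency is all that we need for the signal.

\begin{lemma}[Consistency]\label{lem:consistency}
Assume (P1) and (P3).
Assume either (P2), or that $K=k_n$ is deterministic, with $k_n\to\infty$ and $k_n\log n=o(n)$.
Then, for every $\epsilon>0$,
$\Pi(K\le\epsilon n,\ \|\theta-\theta_0\|_n\le\epsilon\mid\Xn)\to1$ in probability.
\end{lemma}

\subsection{Contraction of the marginal posteriors}

A signal close to $\theta_0$ must have $\tau$ close to some $\tau_0/q$.

\begin{proposition}[Localisation]\label{prop:local}
For every $\eta>0$ there is $\epsilon>0$ such that the following holds for all large $n$.
If $f\in\cH_K$, $K\le\epsilon n$ and $\|\theta-\theta_0\|_n\le\epsilon$, then $\tau=\tau_{q,v}$, with
\[
1\le q\le K,\qquad|v|\le\eta,\qquad\|g-g_0(q\,\cdot)\|\le\eta .
\]
\end{proposition}

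The prior on $K$ and the integration over the coefficients then select $q=1$, and keep $K$ small compared with the information that it captures.

\begin{theorem}[Marginal contraction]\label{thm:contraction}
Assume (P1)--(P3).
There is a sequence $\epsilon_n\to0$ such that, with $A=12$,
\begin{equation}\label{eq:L}
\Pi\big(K\le\epsilon_nn,\ K^3\log n\le An\cI_K,\ n|\tau-\tau_0|\le\epsilon_n,\ \|f-f_0\|\le\epsilon_n\mid\Xn\big)\to1
\end{equation}
in probability.
\end{theorem}

\section{Examples of priors}\label{sec:examples}

Condition (P1) holds for gamma, inverse gamma, log-normal and half-Cauchy laws.
The last part of (P2) holds whenever $p_k$ is positive and eventually non-increasing, so $K-1$ may be Poisson, geometric or negative binomial.
Condition (P3) holds for normal, Laplace, logistic and Student laws with any location and scale.
Among these, only the centred normal laws give a stationary prior.

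We also consider the \emph{conditioned priors} of~\cite[Section~5]{Serra}.
Let $\Xi(h)$ be the set of non-constant shapes $f$ whose squared distance to the $1/p$-periodic shapes is at least $h\|f-\bar f\|^2$, for every integer $p\ge2$.
Let $\alpha\ge1$ and $\tilde k_n=(n/\log n)^{1/(2\alpha+1)}$.
Given $K$, the coefficients are independent standard normal variables conditioned on $f\in\Xi(h_n)$, where $h_n\le1/4$, $h_n\to0$ and $\tilde k_n^{-2\alpha}=o(h_n)$.
Either $K=\lceil\tilde k_n\rceil$, or $\log(1/p_k)\asymp k\log k$ for large $k$.
The density $\pi_\tau$ is continuous, positive and $O(e^{-b/\tau-b\tau})$.

We use two results of~\cite{Serra}, for a fixed $f_0\in\cF\cap\cW_\alpha$.
The conditions of its Theorems~1 and~2 involve sequences with $\epsilon_n\to0$ and $\bar k_n\log n\lesssim n\epsilon_n^2$, and imply that, for large $L$,
\begin{equation}\label{eq:serra}
\Pi\big(K\le\bar k_n,\ n|\tau-\tau_0|\le L\epsilon_n,\ \|f-f_0\|\le L\epsilon_n\mid\Xn\big)\to1
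\end{equation}
in probability.
By its Proposition~3, the conditioned priors satisfy these conditions with $\bar k_n\asymp\tilde k_n$ and $\epsilon_n\asymp\tilde k_n^{-\alpha}$.

\section{Asymptotic distribution of the posterior}\label{sec:BvM}

\subsection{A normal approximation at a random scale}

Say that the prior on the shape is \emph{locally of product form} if, for some $\eta>0$, all large $n$ and all $k$, its restriction to $\{K=k,\ \|f-f_0\|\le\eta\}$ has density $p_k\rho_k(f)$.
Here $\rho$ is as in (P3), and the weights $p_k\ge0$ are arbitrary and may depend on $n$.

\begin{proposition}\label{prop:normal}
Let $\pi_\tau$ be continuous and positive, let the prior on the shape be locally of product form, and let~\eqref{eq:L} hold for some $A>0$ and $\epsilon_n\to0$.
Then there are random indices $\hat K=\hat K_n$, determined by $\xi$, such that
\[
\Big\|\Pi\big(n^{3/2}(\tau-\tau_0)\in\cdot\mid\Xn\big)-N\Big(\frac{\Delta_{n,\hat K}}{\cI_{\hat K}},\frac1{\cI_{\hat K}}\Big)\Big\|_{TV}\to0
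\]
in probability, and $\Delta_{n,\hat K}/\cI_{\hat K}^{1/2}\rightsquigarrow N(0,1)$.
For a fixed truth, $\cI_{\hat K}\to\cI_\infty$ in $(0,\infty]$, and~\eqref{eq:BvM} holds if $f_0\in\cW_1$.
\end{proposition}

\subsection{The Bernstein-von Mises theorem}

Let $\hat\tau_n(a)$ be the posterior $a$-quantile of $\tau$, let $\Phi$ be the standard normal distribution function, and put
\[
\hat\tau_n=\hat\tau_n(1/2),\qquad\hat\sigma_n=\frac{\hat\tau_n(3/4)-\hat\tau_n(1/4)}{2\Phi^{-1}(3/4)} .
\]

\begin{theorem}[Bernstein-von Mises]\label{thm:main}
Assume (P1)--(P3).
\begin{enumerate}[label=(\roman*)]
\item Uniformly on every compact set $\cC\subset(0,\infty)\times\cF$,
\[
\big\|\Pi(\tau\in\cdot\mid\Xn)-N(\hat\tau_n,\hat\sigma_n^2)\big\|_{TV}\to0\ \text{ in probability},
\qquad
\frac{\hat\tau_n-\tau_0}{\hat\sigma_n}\rightsquigarrow N(0,1),
\]
and $P_{\theta_0}\big(\hat\tau_n(a/2)\le\tau_0\le\hat\tau_n(1-a/2)\big)\to1-a$ for every $a\in(0,1)$.
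\item For every fixed $\tau_0>0$ and $f_0\in\cF\cap\cW_1$, the efficient limit~\eqref{eq:BvM} holds.
\item For every fixed $\tau_0>0$ and $f_0\in\cF\setminus\cW_1$, $n^{3/2}\hat\sigma_n\to0$ in probability.
\end{enumerate}
\end{theorem}

Thus the posterior has a non-degenerate limit at the scale $n^{-3/2}$ if and only if $f_0\in\cW_1$.
For rougher shapes with regularly growing information, the scale can be computed.

\begin{corollary}\label{cor:rate}
Assume (P1)--(P3) and $\log(1/p_k)=O(k\log k)$.
Fix $\tau_0>0$ and $f_0\in\cF$ such that $\cI_K\asymp K^{2-2\alpha}$ for large $K$, where $0<\alpha<1$.
Then, with high probability,
\[
\hat\sigma_n\asymp n^{-3/2}(n/\log n)^{-(1-\alpha)/(2\alpha+1)} .
\]
\end{corollary}

Square and sawtooth waves have $\cI_K\asymp K$, which is the case $\alpha=1/2$.

\subsection{Stationary priors and deterministic dimensions}

For stationary priors no product structure is required.

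\begin{theorem}[Stationary priors]\label{thm:stationary}
Fix $\tau_0>0$ and $f_0\in\cF\cap\cW_1$.
Let $\pi_\tau$ be continuous and positive at $\tau_0$.
Let the prior on $(K,f)$, which may depend on $n$, be invariant under every shift $S_u$.
If~\eqref{eq:serra} holds with $\bar k_n\epsilon_n\to0$ and $\bar k_n^3=o(n)$, then~\eqref{eq:BvM} holds.
\end{theorem}

\begin{corollary}\label{cor:serra}
(i) Theorem~3 of~\cite{Serra} remains true if its condition $n^{1/2}\bar k_n\epsilon_n^2\to0$ is replaced by $\bar k_n\epsilon_n\to0$.
(ii) For the conditioned priors, \eqref{eq:BvM} holds for every $\alpha\ge1$ and $f_0\in\cF\cap\cW_\alpha$.
\end{corollary}

The condition in (i) is weaker by the factor $n^{1/2}\epsilon_n\to\infty$.
At the rates given after~\eqref{eq:serra} it holds for all $\alpha>1$.

Theorem~\ref{thm:main} shows that unconditioned Gaussian coefficients give a consistent posterior for the frequency when $K$ is random as in (P2).
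This randomness cannot simply be dropped.

\begin{proposition}\label{prop:fails}
Assume (P1) and (P3), and let $K=k_n$ be deterministic, with $k_n\to\infty$ and $k_n^3\log n=O(n)$.
Fix $\tau_0>0$ and a trigonometric polynomial $f_0\in\cF$.
Then, for every $\epsilon>0$,
\[
\liminf_{n\to\infty}P_{\theta_0}\big\{\Pi(\tau>2\tau_0/3\mid\Xn)\le\epsilon\big\}\ge1/2 .
\]
\end{proposition}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main}(i) covers every signal for which the frequency is defined and the model makes sense.
Its uniformity cannot extend to all bounded subsets of $(0,\infty)\times\cF$.
As observed in~\cite[Section~3.1]{Serra}, the parameters $(\tau_0,f_0)$ and $(\tau_0/2,f_0(2\,\cdot)+n^{-1/2}\varphi_1)$ cannot be distinguished consistently.

For $f_0\notin\cW_1$ we prove that the credible intervals are valid, but not that their length is optimal.
Some of our error terms are then only negative powers of $\log n$, so the normal approximation may set in slowly.
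For arbitrary stationary priors we do not know whether the condition $\bar k_n\epsilon_n\to0$ can be weakened further.
Infinite series priors with decaying variances are not covered, since they lack the factor $n^{-K}$ on which the proof of Theorem~\ref{thm:contraction} relies.

\appendix

\section{Proofs for Section~\ref{sec:problem}}

\paragraph{Proof of Lemma~\ref{lem:diag}:}
By continuity we may assume that $h$ is a trigonometric polynomial.
Then
\[
\int g(\tau t)h(\omega t)\,dt=\sum_{k,j}\hat g(k)\overline{\hat h(j)}\,\frac{\sin\{\pi n(k\tau-j\omega)\}}{\pi(k\tau-j\omega)} .
\]
The terms with $k=j$ sum to $n\langle g,A_{n(\tau-\omega)}h\rangle$.
For $k\ne j$ and $|k|\le K$ we have $|k\tau-j\omega|\ge|k-j|\omega/2$.
Replacing the denominator by $\pi(k-j)\omega$ therefore changes the fraction by at most $2K|\tau-\omega|/\{\pi\omega^2(k-j)^2\}$.
By the Cauchy-Schwarz inequality for each value of $k-j$, the total change is at most $(2\pi/3)K|\tau-\omega|\omega^{-2}\|g\|\|h\|$.
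Finally,
\[
B(a,b)=\sum_{k\ne j}\frac{\hat a(k)\overline{\hat b(j)}}{2\pi\ii(k-j)},
\]
which is the identity behind Toeplitz's proof of Hilbert's inequality.
Writing the sine as a difference of exponentials shows that the modified off-diagonal sum is $E_{\tau,\omega}(g,h)$.
\qed

\paragraph{Proof of Lemma~\ref{lem:noise}:}
(i) Fix $q\le K\le n\tau_0/2$ and put $V_m(v)=\|\xi_K^{(m)}(\tau_{q,v})\|^2$.
Since $n\tau_{q,v}\ge1$, \eqref{eq:norm} bounds the covariance operator of $\xi_K^{(m)}(\tau_{q,v})$ by twice the identity.
Hence $Ee^{V_m(v)/8}\le2^{K+1/2}\le3^K$ for every $m$.
Moreover,
\begin{equation}\label{eq:deriv}
\partial_v\,\xi^{(m)}(k\tau_{q,v})=-2\pi\ii(k/q)\,\xi^{(m+1)}(k\tau_{q,v}),
\end{equation}
so $|V_m'|\le2\pi K(V_m+V_{m+1})$ and
\[
\big|\partial_ve^{V_m/32}\big|\le2\pi Ke^{(V_m+V_{m+1})/16}\le\pi K\big(e^{V_m/8}+e^{V_{m+1}/8}\big).
\]
Integration over $v$ gives $E\sup_{|v|\le1}e^{V_m/32}\le14K3^K$.
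The probability that $\sup_vV_m>xK$ for some $(m,q,K)$ is thus at most $\sum_{K\ge1}42K^23^Ke^{-xK/32}$, which tends to zero as $x\to\infty$.

(ii) Let $R$ be 1-periodic and integrable.
The function $R(\tau_0t)-\int_0^1R$ has a primitive bounded by $C\int_0^1|R|$.
Integration by parts gives, for $m\le2$,
\[
\frac1n\int(t/n)^mR(\tau_0t)\,dt=\int_{-1/2}^{1/2}u^mdu\int_0^1R+O\Big(\frac1n\int_0^1|R|\Big).
\]
Apply this to $a^2$, $ab$ and $b^2$, for $a,b\in\cH_n$.
It shows that $\langle\xi,a\rangle+\sqrt{12}\langle\zeta,b\rangle$ has variance $(\|a\|^2+\|b\|^2)\{1+O(1/n)\}$.
All $4n+2$ eigenvalues $\lambda$ of the covariance are therefore $1+O(1/n)$.
The Kullback-Leibler divergence from the standard normal law is $\frac12\sum(\lambda-1-\log\lambda)=O(1/n)$, and Pinsker's inequality finishes the proof.
\qed

\section{Proofs for Section~\ref{sec:contraction}}

\paragraph{Proof of Lemma~\ref{lem:consistency}:}
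We follow the usual scheme~\cite{GGV}.
The log-likelihood ratio against the truth is
\[
\Lambda(\theta)=\int_0^n(\theta-\theta_0)\,dW-\frac n2\|\theta-\theta_0\|_n^2 .
\]
Let $\epsilon<1$, $\beta=\epsilon^2/400$ and $0<\gamma^2<\min(\epsilon^2/4,b\beta)$.

\emph{The denominator.}
By (C2), fix $k$ with $\|f_0-f_{0,[k]}\|\le\gamma/8$.
By~\eqref{eq:norm} and the Lipschitz continuity of $f_{0,[k]}$, there is $\delta>0$ such that $\|\theta-\theta_0\|_n\le\gamma$ on the set
\[
\|f-f_{0,[k]}\|\le\gamma/8,\qquad|\tau-\tau_0|\le\delta/n .
\]
This set has prior mass $e^{-o(n)}$.
Indeed, the mass is at least a multiple of $1/n$ under (P2), and at least $e^{-O(k_n\log n)}$ if $K=k_n$.
The prior average of $\Lambda$ over the set is normal, with mean at least $-n\gamma^2/2$ and variance at most $n\gamma^2$.
By Jensen's inequality, $\int e^\Lambda d\Pi\ge e^{-n\gamma^2}$ with high probability.

\emph{The sieve.}
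The complement of the set
\[
\mathcal R=\big\{K\le\beta n,\ \tau\le e^{\beta n},\ \max\nolimits_j|Z_j|\le e^{\beta n}\big\}
\]
has prior mass $O(ne^{-b\beta n})$.
Since $Ee^\Lambda=1$, its posterior mass tends to zero by Markov's inequality.

\emph{The numerator.}
For a parameter in $\mathcal R$, round $\tau$ up to a multiple $\tau'$ of $e^{-3\beta n}$.
The function $h=\theta-f(\tau'\,\cdot)$ and its derivative are bounded on $[0,n]$ by $Cn^4e^{-\beta n}$.
Hence, with high probability, $n\|h\|_n^2\le1$ and $|\int_0^nh\,dW|\le1$ throughout $\mathcal R$.

For each of the at most $e^{4\beta n}+1$ values of $\tau'$, project the white noise on the span of $\theta_0$ and the $\varphi_j(\tau'\,\cdot)$, $|j|\le\beta n$.
The squared norm of the projection is chi-square with at most $2\beta n+2$ degrees of freedom.
It exceeds $25\beta n$ for some $\tau'$ with probability at most $(e^{4\beta n}+1)2^{\beta n+1}e^{-25\beta n/4}\to0$.
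So, with high probability, every parameter in $\mathcal R$ with $r=\|\theta-\theta_0\|_n>\epsilon$ satisfies
\[
\Lambda(\theta)\le5\sqrt{\beta n}\,(\sqrt n\,r+1)+1-nr^2/2\le-n\epsilon^2/4+O(\sqrt n).
\]
As $\gamma^2<\epsilon^2/4$, these parameters have vanishing posterior mass.
\qed

\paragraph{Proof of Proposition~\ref{prop:local}:}
Throughout, $\epsilon$ is small and $n$ is large.

\emph{The window contains many periods.}
Consider the $\lfloor n\tau_0\rfloor$ consecutive open intervals of length $1/\tau_0$ in $[0,n]$.
If $\theta-\bar f_0$ does not take both signs on one of them, that interval contributes at least $c$ to $\int_0^n(\theta-\theta_0)^2$, by (C1).
This happens for at most $Cn\epsilon^2$ intervals, so $\theta-\bar f_0$ changes sign in at least $n\tau_0/2$ of them.
A non-zero element of $\cH_K$ has at most $2K$ zeros per period.
Thus $2K(n\tau+1)\ge n\tau_0/2$, and $n\tau\ge c/\epsilon\ge2$.
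By~\eqref{eq:norm}, $\|g\|=\|f\|\le C$.

\emph{The frequency.}
For an integer $1\le j\le n\tau/2$, the number $j/\tau\le n/2$ is a period of $\theta$.
Therefore
\[
\frac n4\|S_{j\tau_0/\tau}f_0-f_0\|^2\le\int_0^{n/2}\{\theta_0(t+j/\tau)-\theta_0(t)\}^2dt\le4n\epsilon^2 .
\]
By (C3), $\operatorname{dist}(j\tau_0/\tau,\mathbb Z)\le\eta'$ for all these $j$, where $\eta'\to0$ as $\epsilon\to0$.
Assume $\eta'<1/4$, and write $\tau_0/\tau=q+x$ with an integer $q\ge0$ and $|x|\le\eta'$.
If $|jx|\le\eta'$, then $|(j+1)x|<1/2$, so $|(j+1)x|$ is the distance from $(j+1)\tau_0/\tau$ to $\mathbb Z$.
By induction, $\lfloor n\tau/2\rfloor|x|\le\eta'$.
Hence $v=n(q\tau-\tau_0)=-n\tau x$ satisfies $|v|\le4\eta'$.
In particular $q\ne0$, and $\tau=\tau_{q,v}$.

\emph{The shape.}
Apply Lemma~\ref{lem:diag} with $\omega=\tau_0/q$ and $h=g_0(q\,\cdot)$.
Its hypothesis holds because $K|\tau-\omega|/\omega=K|v|/(n\tau_0)$.
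Since $n\omega\ge n\tau-1\ge c/\epsilon$, the lemma and~\eqref{eq:norm} give
\begin{align*}
\|\theta-\theta_0\|_n^2&=\|g\|^2+\|g_0\|^2-2\langle g,(A_vg_0)(q\,\cdot)\rangle+O(\epsilon)\\
&=\|g-g_0(q\,\cdot)\|^2+O\big(\epsilon+\|A_vg_0-g_0\|\big).
\end{align*}
By (C2), $\|g-g_0(q\,\cdot)\|\to0$ as $\epsilon\to0$.
Finally, $q>K$ would give $\|g-g_0(q\,\cdot)\|\ge\|f_0-\bar f_0\|\ge c$.
\qed

\medskip

We now integrate out the shape.
Let $\epsilon_n\to0$.
By enlarging this sequence we may assume that, on $\cC$,
\begin{equation}\label{eq:slow}
\epsilon_n\ge1/\log n,\qquad\epsilon_n\ge\|f_0-f_{0,[\lfloor n^{1/4}\rfloor]}\| .
\end{equation}
Put
\[
\epsilon_n^*=\epsilon_n^{1/4}+\sup_{\cC}\sup_{|u|\le\epsilon_n}\|S_uf_0-f_0\|,
\qquad
\cD_n=\{K\le\epsilon_nn:\|f_0-f_{0,[K]}\|\le\epsilon_n\}.
\]
Then $\epsilon_n^*\to0$.
By (C1), $\cI_K\ge c$ for $K\in\cD_n$ and large $n$.
For $q\le K\le\epsilon_nn$, $|v|\le\epsilon_n$ and $\tau=\tau_{q,v}$, let
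\[
m_q(K,v)=\frac{\pi_\tau(\tau)}{nq}\,p_K\int_{\{g\in\cH_K:\ \|g-g_0(q\,\cdot)\|\le\epsilon_n^*\}}e^{\ell_n(\tau,g)}\rho_K(S_{-n\tau/2}g)\,dg .
\]
This is the unnormalised posterior density of $(K,v)$ near $\tau_0/q$, restricted to the indicated ball of shapes.

On that ball the coefficients of $f$ lie in $[-R,R]$, where $R=1+\sup_{\cC}\|f_0\|$.
Let $\tilde\rho$ agree with $\rho$ on $[-R,R]$, and extend it continuously by constants.
Then $\log\tilde\rho$ is bounded and Lipschitz.
Define $\tilde\rho_K$ like $\rho_K$, and put $Q_K(h)=E\tilde\rho_K(h+n^{-1/2}N)$ for $h\in\cH_K$, with $N$ standard normal on $\cH_K$.
We have
\begin{equation}\label{eq:Q}
|\log Q_K(h)|\le CK,\qquad|\log Q_K(h_1)-\log Q_K(h_2)|\le C\sqrt K\,\|h_1-h_2\| .
\end{equation}
Finally, let
\begin{align*}
y_K(v)&=\sqrt n\,A_vg_{0,[K]}+\xi_K^{(0)}(\tau_{1,v}),\\
M(K,v)&=p_K\,(2\pi/n)^{K+1/2}\,e^{\|y_K(v)\|^2/2}\,Q_K\big(n^{-1/2}S_{-(n\tau_0+v)/2}\,y_K(v)\big).
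\end{align*}

\begin{lemma}[Integrated likelihood]\label{lem:integrated}
The following hold for $|v|\le\epsilon_n$.
\begin{enumerate}[label=(\roman*)]
\item Let $\pi_\tau$ be continuous and positive, and let the prior on the shape be locally of product form.
There are constants $\kappa_n\asymp1/n$ such that $m_1(K,v)=\kappa_nM(K,v)\{1+o_P(1)\}$, uniformly in $K\in\cD_n$ and $v$.
\item Assume (P1) and (P3).
For $2\le q\le K\le\epsilon_nn$ and $L=\lfloor K/q\rfloor$,
\[
m_q(K,v)\le p_K\,e^{C\Gamma_nK}\,n^{-K-3/2}\,e^{\|y_L(v)\|^2/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\tau_{q,v}$, $\omega=\tau_0/q$, $h=g_0(q\,\cdot)$ and $L=\lfloor K/q\rfloor$.
Put $y=\sqrt n\,(A_vg_{0,[L]})(q\,\cdot)+\xi_K^{(0)}(\tau)$.
On the ball of integration, \eqref{eq:loglik} and Lemma~\ref{lem:diag} give
\[
\ell_n(\tau,g)=\sqrt n\langle g,y\rangle-\frac n2\|g\|^2+E_{\tau,\omega}(g,h)-\frac12E_{\tau,\tau}(g,g)+O(q\epsilon_n^2).
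\]
The first two terms equal $\|y\|^2/2-\|\sqrt ng-y\|^2/2$.

For (ii), the last three terms are $O(q)=O(K)$.
Also $\rho_K\le e^{CK}$ on the ball, and $\pi_\tau(\tau)/q\le C/(q\tau)\le C$.
Extend the integral to all of $\cH_K$.
The Fourier coefficients of $y$ at the multiples of $q$ are those of $y_L(v)$, because $q\tau_{q,v}=\tau_{1,v}$.
The other coefficients are pure noise.
Hence $\|y\|^2\le\|y_L(v)\|^2+\Gamma_nK$, and (ii) follows.

For (i) we have $y=y_K(v)$.
By (C2),
\[
\|S_{\pm n\tau/2}g-S_{\pm n\tau_0/2}g_0\|\le\|g-g_0\|+\|S_{\pm v/2}f_0-f_0\|\to0 .
\]
Both boundary terms therefore equal $e_n+o(1)$, where $e_n=E_{\tau_0,\tau_0}(g_0,g_0)=O(1)$.
Thus, uniformly on the ball,
\begin{equation}\label{eq:surrogate}
\ell_n(\tau_{1,v},g)=\sqrt n\langle g,y_K(v)\rangle-\frac n2\|g\|^2+\frac{e_n}2+o(1).
\end{equation}
Substitute $g=n^{-1/2}(y+N)$, and use that the law of $N$ is invariant under shifts.
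This gives the claim with $\kappa_n=\pi_\tau(\tau_0)e^{e_n/2}/n$, provided that the restriction to the ball can be ignored.
For $K\in\cD_n$,
\[
\|n^{-1/2}y-g_0\|\le\|A_vg_0-g_0\|+\epsilon_n+(\Gamma_n\epsilon_n)^{1/2}\le\epsilon_n^*-\epsilon_n^{1/4}/2
\]
with high probability.
Since $e^{-CK}\le\tilde\rho_K\le e^{CK}$, the relative error from ignoring the restriction is then at most
\[
e^{CK}P\big(\|N\|^2>n\epsilon_n^{1/2}/4\big)\le\exp\big(C\epsilon_nn-n\epsilon_n^{1/2}/16\big)\to0 .\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:contraction}:}
By Lemma~\ref{lem:consistency} and Proposition~\ref{prop:local}, there is $\epsilon_n\to0$, satisfying~\eqref{eq:slow}, such that the posterior concentrates on
\[
\tau=\tau_{q,v},\qquad q\le K\le\epsilon_nn,\qquad|v|\le\epsilon_n,\qquad\|g-g_0(q\,\cdot)\|\le\epsilon_n .
\]
The last inequality implies $\lfloor K/q\rfloor\in\cD_n$.
We discard two kinds of pairs $(q,K)$ by comparing each with a pair $(1,L)$ at the same $v$, where $L\in\cD_n$ and $L\le K/2$.
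All bounds hold simultaneously with high probability.

If $q\ge2$, take $L=\lfloor K/q\rfloor$.
Lemma~\ref{lem:integrated}, \eqref{eq:Q} and (P2) give
\[
m_q(K,v)\le e^{C\Gamma_nK}n^{-(K-L)}m_1(L,v)\le\big(e^{C\Gamma_n}n^{-1/2}\big)^Km_1(L,v).
\]

If $q=1$ and $K^3\log n>12n\cI_K$, take $L=\lfloor K/2\rfloor$.
Since $\cI_K\ge c$, we have $L\ge n^{1/4}$, so $L\in\cD_n$ by~\eqref{eq:slow}.
The harmonics with $|k|>L$ have $2\pi|k|>\pi K$.
Consequently
\[
\frac{\|y_K(v)\|^2-\|y_L(v)\|^2}2\le n\|f_{0,[K]}-f_{0,[L]}\|^2+\Gamma_nK\le\frac{12n\cI_K}{\pi^2K^2}+\Gamma_nK\le\frac{K\log n}4+\Gamma_nK .
\]
Lemma~\ref{lem:integrated}(i), \eqref{eq:Q} and (P2) now give $m_1(K,v)\le(e^{C\Gamma_n}n^{-1/4})^Km_1(L,v)$.

Each integral $\int m_1(L,v)\,dv$ is at most the normalising constant of the posterior.
The discarded pairs therefore have posterior mass at most $\sum_{K\ge2}K(e^{C\Gamma_n}n^{-1/4})^K=o_P(1)$.
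For the remaining parameters, $\|f-f_0\|\le\|g-g_0\|+\|S_{v/2}f_0-f_0\|\le\epsilon_n^*$.
This proves~\eqref{eq:L}, with $\epsilon_n^*$ in place of $\epsilon_n$.
\qed

\section{Proofs for Section~\ref{sec:BvM}}

We keep the notation of the previous appendix.
Put $J_K=n\cI_K$, $U_K=\Delta_{n,K}/\cI_K^{1/2}$ and
\[
\cK_n=\{K\in\cD_n:\ p_K>0,\ K^3\log n\le AJ_K\}.
\]
Constants may now depend on $A$.
For $K\in\cK_n$,
\begin{equation}\label{eq:growth}
cn\le J_K\le Cn^3,\qquad\frac{J_K}{K^2}\ge cK\log n,\qquad\frac{J_K}{K^2}\ge cJ_K^{1/3}(\log n)^{2/3}.
\end{equation}
Define
\[
w_K=\tfrac12\big\|\sqrt n\,g_{0,[K]}+\xi_{[K]}\big\|^2+d_K,\qquad
d_K=\log\big\{p_K(2\pi/n)^{K+1/2}Q_K(f_{0,[K]})\big\}.
\]
The $d_K$ are deterministic.
Let $\hat K$ be the smallest maximiser of $w_K$ over $\cK_n$; it is a function of $\xi$.

\begin{lemma}[Expansion]\label{lem:expansion}
Let $\eta_n=(\log n)^{-1/4}$ and $s=J_K^{1/2}v$.
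The following hold uniformly in $K\in\cK_n$ and $|v|\le\epsilon_n$.
\begin{enumerate}[label=(\roman*)]
\item $\log M(K,0)=w_K+O_P(K/\sqrt n)$.
\item If $K|v|\le\eta_n$, then $\log\{M(K,v)/M(K,0)\}=sU_K-s^2/2+o_P(1)(1+s^2)$.
\item If $K|v|>\eta_n$, then $\log\{M(K,v)/M(K,0)\}\le-cn^{1/3}$ with high probability.
\end{enumerate}
\end{lemma}

\begin{proof}
At $v=0$ the argument of $Q_K$ in $M$ is within $(\Gamma_nK/n)^{1/2}$ of $f_{0,[K]}$.
So (i) follows from~\eqref{eq:Q}.

Below, sums run over $|k|\le K$.
Put $a_k=\sqrt n\,\hat g_0(k)$, $x_k(v)=\xi^{(0)}(k\tau_{1,v})$ and $z_k=\hat\zeta(k)$, so that $J_K=(\pi^2/3)\sum k^2|a_k|^2$.
Taylor's formula with integral remainder, \eqref{eq:deriv} and Lemma~\ref{lem:noise}(i) give
\begin{equation}\label{eq:taylor}
\begin{gathered}
x_k(v)-x_k(0)=kv\,r_{1,k}=-2\pi\ii kv\,z_k+(kv)^2r_{2,k},\\
\sum\big(|x_k(v)|^2+|r_{1,k}|^2+|r_{2,k}|^2\big)\le C\Gamma_nK .
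\end{gathered}
\end{equation}
We have $\frac12\|y_K(v)\|^2-\frac12\|y_K(0)\|^2=G_1+G_2+G_3$, where
\begin{align*}
G_1&=-\tfrac12\sum|a_k|^2\{1-\sinc^2(kv)\},\\
G_2&=\sum\overline{a_k}\,\{\sinc(kv)x_k(v)-x_k(0)\},\\
G_3&=\tfrac12\sum\{|x_k(v)|^2-|x_k(0)|^2\}.
\end{align*}

\emph{Part (iii).}
Let $D=\sum|a_k|^2\min(1,k^2v^2)$.
By~\eqref{eq:sinc}, $G_1\le-cD$.
By~\eqref{eq:sinc} and~\eqref{eq:taylor}, the braces in $G_2$ are bounded in modulus by
\[
C\min(1,|kv|)\big(|x_k(0)|+|x_k(v)|+|r_{1,k}|\big),
\]
so $|G_2|\le C(D\Gamma_nK)^{1/2}$.
Also $G_3\le\Gamma_nK$, and $\log Q_K$ changes by at most $CK$.
The log-ratio is therefore at most $-cD+C\Gamma_nK$.
For $K|v|>\eta_n$ we have $D\ge c\eta_n^2J_K/K^2$.
By~\eqref{eq:growth}, this is at least $cK(\log n)^{1/2}$ and at least $cn^{1/3}$, which proves (iii).

\emph{Part (ii).}
By~\eqref{eq:sinc}, \eqref{eq:taylor} and the Cauchy-Schwarz inequality,
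\begin{align*}
G_1&=-\tfrac12s^2\{1+O(\eta_n^2)\},\\
G_2&=sU_K+O\big(s^2(\Gamma_nK^3/J_K)^{1/2}\big),\\
G_3&=sT_K/J_K^{1/2}+O\big(s^2\Gamma_nK^3/J_K\big),\qquad T_K=\langle\xi_{[K]}',\zeta\rangle .
\end{align*}
The remainders are $o_P(1)s^2$, because $K^3/J_K\le A/\log n$.

Under the reference law, $T_K$ is a sum of independent centred terms, one for each harmonic $k\le K$, with fourth moments at most $Ck^4$.
Thus $ET_K^4\le CK^6$.
By Doob's inequality,
\[
P\Big(\max_{K\le\min(2^j,n)}|T_K|>2^{3j/2}(\log n)^{1/3}\Big)\le C(\log n)^{-4/3}.
\]
Sum over the $O(\log n)$ relevant values of $j$.
With high probability, $|T_K|\le CK^{3/2}(\log n)^{1/3}\le CJ_K^{1/2}(\log n)^{-1/6}$ for all $K\in\cK_n$.

It remains to treat the factor $Q_K$.
Since $|e^{-\pi\ii kv}\sinc(kv)-1|\le C|kv|$, \eqref{eq:taylor} gives
\[
\|S_{-v/2}y_K(v)-y_K(0)\|\le C|v|\big\{J_K^{1/2}+(\Gamma_nK^3)^{1/2}\big\}=O_P(|s|).
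\]
By~\eqref{eq:Q}, $\log Q_K$ changes by $O_P\big((K/n)^{1/2}|s|\big)=o_P(1)|s|$.
This is the step that replaces stationarity.
\end{proof}

\begin{lemma}[No near ties]\label{lem:ties}
Fix $\eta\in(0,1)$ and $D\ge1$.
With high probability, every $K\in\cK_n$ with $|\log(J_K/J_{\hat K})|>2\eta$ satisfies
\[
w_K\le w_{\hat K}-D\big\{\log n+(K+\hat K)/\sqrt n\big\}.
\]
\end{lemma}

\begin{proof}
We work under the reference law, and constants may depend on $\eta$ and $D$.
Call $\lfloor\eta^{-1}\log J_K\rfloor$ the \emph{level} of $K\in\cK_n$.
Every $K$ of level at most $j$ satisfies $K\le Ce^{j\eta/3}(\log n)^{-1/3}$.
For two such indices, the margin required in the lemma is therefore at most
\[
\beta_j=C\big\{\log n+e^{j\eta/3}(\log n)^{-1/3}n^{-1/2}\big\}.
\]
Let $w^{(j)}$ be the maximum of $w_K$ over level $j$, and $w^{(j-)}$ the maximum over all levels at most $j-2$.
Consider only those $j$ for which both sets are non-empty.
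We claim that, with high probability,
\begin{equation}\label{eq:gap}
|w^{(j)}-w^{(j-)}|>\beta_j\qquad\text{for all such }j.
\end{equation}

This claim implies the lemma.
Indeed, the levels of $K$ and $\hat K$ differ by at least 2; let $j$ be the larger one.
One of $w^{(j)}$ and $w^{(j-)}$ equals the overall maximum $w_{\hat K}$, and the other is at least $w_K$.

To prove the claim, let $K_1$ be the largest index of level at most $j-2$, and $K_2$ the smallest index of level $j$.
Then $J_{K_1}\le e^{-\eta}J_{K_2}$.
Put $u=\sqrt n(g_{0,[K_2]}-g_{0,[K_1]})$ and $\mu=\|u\|$.
By~\eqref{eq:growth},
\[
\mu^2\ge\frac{12(J_{K_2}-J_{K_1})}{(2\pi K_2)^2}\ge c\,\frac{J_{K_2}}{K_2^2}\ge c\,e^{j\eta/3}(\log n)^{2/3}.
\]
The variable $V=\mu+\langle\xi,u\rangle/\mu$ has law $N(\mu,1)$ and is independent of the component of $\xi$ orthogonal to $u$.
That component determines $w_K$ for $K\le K_1$, and it determines $w_K-V^2/2$ for $K\ge K_2$.
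Hence $w^{(j)}-w^{(j-)}$ is the sum of $V^2/2$ and a variable independent of $V$.

The map $x\mapsto x^2/2$ has derivative at least $\mu/2$ on $[\mu/2,\infty)$, and $P(V<\mu/2)\le4/\mu^2$.
Consequently
\[
P\big(|w^{(j)}-w^{(j-)}|\le\beta_j\big)\le C\beta_j/\mu\le C\big\{e^{-j\eta/6}\log n+e^{j\eta/6}n^{-1/2}(\log n)^{-2/3}\big\}.
\]
By~\eqref{eq:growth}, $cn\le e^{j\eta}\le Cn^3$.
Summing the two geometric series over $j$ gives the bound $C\{n^{-1/6}\log n+(\log n)^{-2/3}\}\to0$, which proves~\eqref{eq:gap}.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:normal}:}
Enlarge $\epsilon_n$ so that~\eqref{eq:slow} holds.
Up to a null set, the set in~\eqref{eq:L} is contained in
\[
\{K\in\cK_n,\ |v|\le\epsilon_n,\ \|g-g_0\|\le\epsilon_n^*\},\qquad v=n(\tau-\tau_0).
\]
By Lemma~\ref{lem:integrated}(i), the posterior law of $(K,v)$ is within $o_P(1)$, in total variation, of the law with density proportional to $M(K,v)$ on $\cK_n\times[-\epsilon_n,\epsilon_n]$.
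We work with the latter.
By~\eqref{eq:slow} and~\eqref{eq:growth}, the range of $s$ in Lemma~\ref{lem:expansion}(ii) contains $[-cn^{1/6},cn^{1/6}]$.

\emph{The dimension.}
With high probability, $\max_{K\in\cK_n}|U_K|\le2(\log n)^{1/2}$, by a union bound under the reference law.
In the range of Lemma~\ref{lem:expansion}(ii) the log-ratio is then at most $sU_K-s^2/4+1\le U_K^2+1$.
It is at least $-1$ on the interval where $|s|\le1$ and $sU_K\ge0$.
This interval has length $J_K^{-1/2}\ge cn^{-3/2}$ in the variable $v$.
Together with parts (i) and (iii), this yields
\[
\log\int M(K,v)\,dv=w_K+O_P\big(\log n+K/\sqrt n\big),
\]
uniformly in $K\in\cK_n$.
There are at most $n$ indices, and $D$ in Lemma~\ref{lem:ties} is arbitrary.
Hence, for every fixed $\eta\in(0,1)$, the mass of
\[
\mathcal N=\{K\in\cK_n:|\log(\cI_K/\cI_{\hat K})|\le2\eta\}
\]
tends to one in probability.

\emph{The score.}
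Under the reference law, $\zeta$ is independent of $\hat K$, and $K\mapsto\Delta_{n,K}$ is a centred Gaussian process with independent increments and variance $\cI_K$.
Hence $U_{\hat K}$ is standard normal.
Doob's inequality, applied given $\hat K$ on each side of $\hat K$, gives
\begin{equation}\label{eq:doob}
E\max_{K\in\mathcal N}(\Delta_{n,K}-\Delta_{n,\hat K})^2/\cI_{\hat K}\le C\eta .
\end{equation}
In particular, $\max_{K\in\mathcal N}|U_K|=O_P(1)$.

\emph{The frequency.}
Given $K$, the range in Lemma~\ref{lem:expansion}(iii) has conditional mass at most $Cn^{3/2}e^{-cn^{1/3}}$, with high probability.
By Lemma~\ref{lem:expansion}(ii) and (N), the conditional law of $s$ is within $o_P(1)$ of $N(U_K,1)$, uniformly in $K\in\mathcal N$.
Equivalently, the conditional law of $n^{3/2}(\tau-\tau_0)=s/\cI_K^{1/2}$ is within $o_P(1)$ of $\mathsf N_K=N(\Delta_{n,K}/\cI_K,1/\cI_K)$.
For $K\in\mathcal N$,
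\[
\|\mathsf N_K-\mathsf N_{\hat K}\|_{TV}\le C\big\{\eta(1+|U_{\hat K}|)+|\Delta_{n,K}-\Delta_{n,\hat K}|/\cI_{\hat K}^{1/2}\big\}.
\]
By~\eqref{eq:doob}, the maximum of the right side over $\mathcal N$ has expectation at most $C\sqrt\eta$ under the reference law, with $C$ independent of $\eta$.
Letting $n\to\infty$ and then $\eta\to0$ proves the normal approximation.

\emph{A fixed truth.}
For each $k$ and all $K\in\cD_n$ we have $\cI_K\ge\cI_k-(2\pi k\epsilon_n)^2/12$.
Hence $\min_{K\in\cD_n}\cI_K\to\cI_\infty$.
Now let $f_0\in\cW_1$.
Under the reference law, $\Delta_{n,n}-\Delta_{n,\hat K}$ is conditionally centred, with conditional variance at most $\cI_\infty-\cI_{\hat K}\to0$.
By~\eqref{eq:norm}, $\Delta_{n,\infty}-\Delta_{n,n}$ has variance at most $\|(f_0-f_{0,[n]})'\|^2/2\to0$.
So $\Delta_{n,\hat K}=\Delta_{n,\infty}+o_P(1)$, and~\eqref{eq:BvM} follows.
\qed

\paragraph{Proof of Theorem~\ref{thm:main}:}
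Proposition~\ref{prop:normal} applies, by Theorem~\ref{thm:contraction}.
Put $\sigma_n=n^{-3/2}\cI_{\hat K}^{-1/2}$.
The posterior law of $(\tau-\tau_0)/\sigma_n-U_{\hat K}$ tends to $N(0,1)$ in total variation, so its quantiles converge:
\[
\hat\tau_n(a)=\tau_0+\sigma_n\big\{U_{\hat K}+\Phi^{-1}(a)+o_P(1)\big\},\qquad a\in(0,1).
\]
In particular, $\hat\sigma_n/\sigma_n\to1$ in probability.
Since $U_{\hat K}\rightsquigarrow N(0,1)$, all statements in (i) follow.
Parts (ii) and (iii) follow from the last sentence of Proposition~\ref{prop:normal}.
\qed

\paragraph{Proof of Corollary~\ref{cor:rate}:}
Let $k_*=(n/\log n)^{1/(2\alpha+1)}$.
It suffices to show that $\cI_{\hat K}\asymp k_*^{2-2\alpha}$ with high probability.
The upper bound holds because every $K\in\cK_n$ satisfies $K\le Ck_*$.

For the lower bound, let $L=\lceil\kappa k_*\rceil$ with $\kappa>0$ small.
Then $J_L/L^2\ge c\kappa^{-2\alpha-1}L\log n$ and $n^{1/4}\le L\le n/\log n$ for large $n$.
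So $L\in\cK_n$, by~\eqref{eq:slow}.
If $K\in\cK_n$ and $J_K\le J_L/2$, then $d_L-d_K\ge-CL\log n$, and
\[
w_L-w_K\ge\frac n4\|f_{0,[L]}-f_{0,[K]}\|^2-\Gamma_nL-CL\log n\ge c\frac{J_L}{L^2}-\Gamma_nL-CL\log n .
\]
For small enough $\kappa$ this is positive with high probability, and then $J_{\hat K}>J_L/2$.
\qed

\paragraph{Proof of Theorem~\ref{thm:stationary}:}
Write $k=\bar k_n$.
We may assume $\epsilon_n\ge n^{-1/3}$, since $kn^{-1/3}\to0$.
By stationarity, $(\tau,g)$ has the same prior law as $(\tau,f)$; this is~\cite[Proposition~4]{Serra}.
Since $\|g-g_0\|\le\|f-f_0\|+|v|\,\|f_0'\|/2$, the posterior concentrates on the product of $\{|v|\le L\epsilon_n\}$ and
\[
\mathcal G=\{K\le k,\ \|g-g_0\|\le C\epsilon_n\}.
\]
On $\mathcal G$ we have $\|g'-g_{0,[k]}'\|\le r_n$, where $r_n=2\pi Ck\epsilon_n\to0$.
As in the proof of Proposition~\ref{prop:normal}, $\|f_0-f_{0,[k]}\|\to0$ implies $\cI_k\to\cI_\infty$ and $\Delta_{n,k}=\Delta_{n,\infty}+o_P(1)$.

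By~\eqref{eq:surrogate}, we may replace $\ell_n$ on this product by $\tilde\ell(v,g)=\sqrt n\langle g,y_k(v)\rangle-n\|g\|^2/2$.
Put $s=\sqrt n\,v$ and $R(g)=\langle g'-g_{0,[k]}',\zeta\rangle$.
By~\eqref{eq:sinc} and~\eqref{eq:taylor},
\begin{align*}
\tilde\ell(v,g)-\tilde\ell(0,g)
&=-\frac{s^2}{24}\big\{\langle g',g_{0,[k]}'\rangle+O(k^2\epsilon_n^2)\big\}+s\langle g',\zeta\rangle+O\big(s^2(\Gamma_nk^3/n)^{1/2}\big)\\
&=s\Delta_{n,\infty}-\frac{s^2\cI_\infty}2+sR(g)+o_P(1)(1+s^2),
\end{align*}
uniformly on the product.

The term $R(g)$ need not be uniformly small, so we integrate it.
Let $\nu_n$ be the probability measure on $\mathcal G$ proportional to $e^{\tilde\ell(0,g)}$ times the prior.
It is determined by $\xi$.
Under the reference law and given $\xi$, each $R(g)$ is centred normal with variance at most $r_n^2$.
By Fubini's theorem, the variable $H_n=\int e^{R(g)^2/(2r_n)}d\nu_n(g)\ge1$ has expectation at most $(1-r_n)^{-1/2}$ under that law.
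So $H_n\to1$ in probability.
The inequality $|sR|\le r_ns^2/2+R^2/(2r_n)$ and Jensen's inequality give, for all $s$,
\[
H_n^{-1}e^{-r_ns^2/2}\le\int e^{sR(g)}d\nu_n(g)\le H_ne^{r_ns^2/2}.
\]
The marginal density of $s$ under the restricted posterior is therefore proportional to $\exp\{s\Delta_{n,\infty}-s^2\cI_\infty/2+o_P(1)(1+s^2)\}$ on $|s|\le L\sqrt n\,\epsilon_n$.
After rescaling, (N) gives~\eqref{eq:BvM}.
\qed

\paragraph{Proof of Corollary~\ref{cor:serra}:}
(i) The remaining conditions of that theorem include stationarity, and give~\eqref{eq:serra} with $\bar k_n\log n\lesssim n\epsilon_n^2$.
Thus $\bar k_n^3/n\lesssim(\bar k_n\epsilon_n)^2/\log n\to0$, and Theorem~\ref{thm:stationary} applies.
The coverage statement follows as in the proof of Theorem~\ref{thm:main}.

(ii) Here~\eqref{eq:serra} holds with $\bar k_n^3\log n=O(n)$.
Since $\cI_K\ge c$ whenever $\|f_0-f_{0,[K]}\|$ is small, \eqref{eq:L} holds for some $A$.
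By~\cite[Lemma~2(ii)]{Serra}, $f_0\in\Xi(H)$ for some $H\in(0,1]$.
By the triangle inequality, every $f$ with $\|f-f_0\|\le H^{1/2}\|f_0-\bar f_0\|/2$ lies in $\Xi(H/16)$, and hence in $\Xi(h_n)$ for large $n$.
On this ball the conditioning only changes the weights $p_k$.
So the prior is locally of product form, and Proposition~\ref{prop:normal} applies.
\qed

\paragraph{Proof of Proposition~\ref{prop:fails}:}
Write $K=k_n$ and $\mathcal M=\int m_1(K,v)\,dv$.
Let $\mathcal M^*$ be the same quantity formed with $(\tau_0/2,f_0(2\,\cdot))$ in place of $(\tau_0,f_0)$.
Both pairs describe the true signal, so $\mathcal M^*$ is at most the normalising constant of the posterior.
By Lemma~\ref{lem:consistency} and Proposition~\ref{prop:local}, for a suitable $\epsilon_n\to0$,
\[
\Pi(\tau>2\tau_0/3\mid\Xn)\le\mathcal M/\mathcal M^*+o_P(1).
\]
The proofs of Lemmas~\ref{lem:noise}, \ref{lem:integrated}(i) and~\ref{lem:expansion} do not use (C3), so they apply to both pairs.
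In both cases $K\in\cK_n$ for a suitable $A$, $J_K\asymp n$ and $U_K=O_P(1)$.
They give $\log\mathcal M=w_K-\frac32\log n+O_P(1)$, and the analogous formula for $\mathcal M^*$.

For large $n$ the two constants $d_K$ agree, because the coefficients of $f_0(2\,\cdot)$ in $\cH_K$ are a permutation of those of $f_0$.
The harmonics that carry signal also contribute equally to both expressions.
Hence
\[
2\log\frac{\mathcal M^*}{\mathcal M}=\sum_{|k|\le K,\ k\text{ odd}}|\xi^{(0)}(k\tau_0/2)|^2-\sum_{K/2<|k|\le K}|\xi^{(0)}(k\tau_0)|^2+O_P(1).
\]
By Lemma~\ref{lem:noise}(ii) at the frequency $\tau_0/2$, the joint law of the two sums is within $o(1)$, in total variation, of that of two independent chi-square variables with $2\lceil K/2\rceil$ degrees of freedom each.
As $K\to\infty$, their difference exceeds any fixed constant with probability tending to $1/2$.
\qed

\end{document}
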